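\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\eps{{\epsilon}}
\def\ga{{\gamma}}

\begin{document}

\title[$\sigma$-finite curves and Luzin's condition]{Tangents of $\sigma$-finite curves and Luzin's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cs\"ornyei and Wilson proved that a simple curve of $\sigma$-finite length in $\R^n$ has a tangent on a set of positive length. We give a short proof, the same in every dimension, that uses only basic measure theory and the differentiability of monotone functions. It also shows that the set of tangent points has the same $\HH^1$ measure as the whole curve.
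\end{abstract}

\maketitle

\section{Introduction}

Let $f:[0,1]\to\R$ be continuous. By a classical theorem of Lebesgue, $f$ is differentiable almost everywhere if it is monotone, and hence also if it has bounded variation. If instead $f$ satisfies Luzin's condition $(N)$ (see Definition \ref{luzin}), then part of the conclusion survives: Banach \cite{Ba} showed that $f$ is differentiable on a set of positive measure.

In geometric terms, Lebesgue's theorem provides tangents almost everywhere on a simple curve of finite length. One may ask what remains of this when the length is merely $\sigma$-finite. Besicovitch \cite{Be56,Be57} studied such curves by means of tangents defined up to a null set. He also found a continuous function that fails to be differentiable on a set of positive measure, although its graph has $\sigma$-finite length. For tangents in the classical, pointwise sense (see Section \ref{prelims}), Cs\"ornyei and Wilson \cite[Theorem 1]{CW} proved the following:

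\begin{theorem}[Cs\"ornyei--Wilson]\label{main}
If a simple curve $C\subset\R^n$ has $\sigma$-finite $\HH^1$ measure, then it has a tangent at every point of a set of positive $\HH^1$ measure.
\end{theorem}

Their proof, the only one we know of, begins in the plane. A slicing inequality for Hausdorff measure shows that almost every line in a given direction meets $C$ in a countable closed set, which has an isolated point unless it is empty. This leads to a set of positive measure whose points are isolated in three directions at once. The tangents then come from the structure theorem for contingents of arbitrary planar sets \cite[Chapter IX, Theorem 3.6]{Sa}. For $n\ge3$ a further argument is outlined, which combines the tangents of several planar projections that need not be simple. Azzam \cite{Az} used slicing and contingents to prove a counterpart for sets of codimension one satisfying a two-ball condition.

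We prove Theorem \ref{main} without the slicing inequality, the structure theorem or a reduction to the plane. The only differentiation theorem we quote is Lebesgue's. There are three steps.
\begin{enumerate}
\item In place of arc length, we parametrize $C$ by a finite measure with the same null sets as $\HH^1$. This parametrization $\ga$ satisfies $(N)$.
\item Each real function $v\cdot\ga$ then satisfies $(N)$. Consequently it takes almost every value between its end values at a point where it has a non-zero derivative.
\item For a typical $v$, the map $\ga$ is differentiable at almost every point where $v\cdot\ga$ is. So a single direction $v$ suffices, whatever $n$ is.
\end{enumerate}

Step (2) is a known form of Banach's theorem, and we prove it in full. The classical treatment \cite[Chapter IX, \S\S6--7]{Sa} passes through countable level sets and Denjoy's relations between Dini derivatives. We use instead the outer regularity of Lebesgue measure, and then squeeze the function between two monotone ones. The squeezing is the device of Mal\'y's proof of Stepanov's theorem \cite{Ma}. The other two steps also have precedents. Azzam \cite{Az} replaces Hausdorff measure by an equivalent finite measure in order to apply Fubini's theorem over directions. The linear algebra behind step (3) appears in \cite[Section 4]{CW}, where it serves to produce a non-differentiable function. The main point added here is to use the finite measure as a \emph{parameter}, which turns Theorem \ref{main} into a statement about one real function.

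A few more lines give the size of the set of tangent points:

\begin{theorem}\label{main2}
Let $C$ be as in Theorem \ref{main}, and let $T$ be the set of points at which $C$ has a tangent. Then $\HH^1(T)=\HH^1(C)$. In particular, if $C$ has infinite length, then $\HH^1(T)=\infty$.
\end{theorem}

\section{Preliminaries}\label{prelims}

We write $\LL^n$ for Lebesgue measure and $\HH^1$ for one-dimensional Hausdorff measure, both regarded as outer measures. Derivatives are always finite. For a unit vector $v$ the map $x\mapsto v\cdot x$ is $1$-Lipschitz, so
\begin{equation}\label{proj}
\LL^1(v\cdot E)\le\HH^1(E)\qquad\text{for every }E\subset\R^n,
\end{equation}
where $v\cdot E=\{v\cdot x\mid x\in E\}$.

An \emph{arc} is a subset of $\R^n$ homeomorphic to $[0,1]$, and a \emph{simple curve} is an arc or a set homeomorphic to a circle. By \eqref{proj}, every arc has positive $\HH^1$ measure.

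\begin{definition}[Luzin's condition]\label{luzin}
A map $\ga:[0,1]\to\R^n$ satisfies $(N)$ if $\HH^1(\ga(A))=0$ whenever $\LL^1(A)=0$.
\end{definition}

This includes real functions, since $\HH^1=\LL^1$ on $\R$. We use the same notion of tangent as \cite{CW}:

\begin{definition}[Tangent]
The contingent of $C$ at $x\in C$ consists of the half-lines from $x$ whose directions are limits of $(x_j-x)/\|x_j-x\|$, where $x_j\in C\setminus\{x\}$ and $x_j\to x$. The curve $C$ has a tangent at $x$ if these half-lines form a line.
\end{definition}

Suppose that $\ga$ is a homeomorphism of $[0,1]$ onto a sub-arc of a simple curve $C$, and that $\ga'(t)$ exists and is non-zero for some $t\in(0,1)$. Then $C$ has a tangent at $\ga(t)$. Indeed, the points of $C$ near $\ga(t)$ are the points $\ga(s)$ with $s$ near $t$, and the direction of $\ga(s)-\ga(t)$ tends to $\pm\ga'(t)/\|\ga'(t)\|$ as $s\to t^{\pm}$.

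Apart from Fubini's theorem and the elementary properties of measures, we quote only the following result.

\begin{lemma}[Lebesgue; see Chapter IV of \cite{Sa}]\label{leb}
A monotone real function on an interval is differentiable almost everywhere.
\end{lemma}

Let $f:[0,1]\to\R$ be continuous. Call $t\in(0,1)$ a \emph{left maximum} of $f$ if $f\le f(t)$ on $[a,t]$ for some $a<t$. Call it a \emph{point of increase} if, in addition, $f\ge f(t)$ on $[t,b]$ for some $b>t$. We may always take $a$ and $b$ rational. The functions
\[
M_a(s):=\max_{[a,s]}f\quad(s\ge a),\qquad m_b(s):=\min_{[s,b]}f\quad(s\le b)
\]
are continuous and non-decreasing. The left maxima form a Borel set, namely the union over rational $a\in[0,1)$ of the sets $\{t\in(a,1)\mid f(t)=M_a(t)\}$.

The next two facts are standard; we include their proofs.

\begin{corollary}\label{squeeze}
A continuous function $f:[0,1]\to\R$ is differentiable at almost all of its points of increase.
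\end{corollary}

\begin{proof}
If $t$ is a point of increase, there are rationals $a<t<b$ such that $m_b\le f\le M_a$ on $[a,b]$, with equality throughout at $t$. By Lemma \ref{leb}, outside one null set of points $t$, both $m_b'(t)$ and $M_a'(t)$ exist for all such $a,b$. They are equal, because $M_a-m_b$ has a minimum at $t$. Hence $f'(t)$ exists.
\end{proof}

\begin{lemma}\label{crit}
If $f:[0,1]\to\R$ is continuous, then $\LL^1(f(\{f'=0\}))=0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Let $F_k$ be the compact set of those $t$ for which $|f(s)-f(t)|\le\eps|s-t|$ whenever $|s-t|<1/k$. Cutting $[0,1]$ into $k+1$ equal intervals shows that $\LL^1(f(F_k))\le\eps$. The sets $F_k$ increase and cover $\{f'=0\}$, so $\LL^1(f(\{f'=0\}))\le\eps$.
\end{proof}

\section{$\sigma$-finite curves and condition $(N)$}\label{sigma}

We begin with the parametrization. This is the only place where $\sigma$-finiteness is used.

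\begin{lemma}\label{param}
For every arc $C$ of $\sigma$-finite $\HH^1$ measure there is a homeomorphism $\ga:[0,1]\to C$ that satisfies $(N)$.
\end{lemma}

\begin{proof}
Write $C=\bigcup_kE_k$ with $\HH^1(E_k)<\infty$. Choose $c_k>0$ so that
\[
\mu(A):=\sum_k c_k\,\HH^1(A\cap E_k)
\]
is a Borel probability measure on $C$. A Borel subset of $C$ is $\mu$-null if and only if it is $\HH^1$-null, so $\mu$ vanishes on points and is positive on sub-arcs. Therefore, given any homeomorphism $\ga_0:[0,1]\to C$, the function $\phi(s):=\mu(\ga_0([0,s]))$ is an increasing homeomorphism of $[0,1]$.

Put $\ga:=\ga_0\circ\phi^{-1}$. Then $\mu(\ga([0,t]))=t$ for all $t$, and so $\mu(\ga(A))=\LL^1(A)$ for all Borel sets $A\subset[0,1]$. Since every null set lies in a Borel null set, $\ga$ satisfies $(N)$.
\end{proof}

Next comes the form of Banach's theorem that we need.

\begin{lemma}\label{banach}
Let $f:[0,1]\to\R$ be continuous, satisfy $(N)$, and have $f(0)<f(1)$. Then almost every $y\in(f(0),f(1))$ is the value of $f$ at some $t\in(0,1)$ where $f'(t)$ exists and is non-zero.
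\end{lemma}

\begin{proof}
It suffices to show that almost every such $y$ is taken at a point of increase. Indeed, the points of increase at which $f$ is not differentiable have a null image by Corollary \ref{squeeze} and $(N)$, and the points at which $f'=0$ have a null image by Lemma \ref{crit}.

Let $L$ be the Borel set of left maxima. By outer regularity there are open sets $U_k$, with $L\subset U_k\subset(0,1)$, such that
\[
Z:=\Big(\bigcap_kU_k\Big)\setminus L
\]
is null. Then $f(Z)$ is null too. Suppose that $y\in(f(0),f(1))$ is not taken at any point of increase. We show that $y\in f(Z)$.

Start with $[p_1,q_1]=[0,1]$. Given $p_k<q_k$ with $f(p_k)<y<f(q_k)$, put
\[
t_k:=\inf\{s\in[p_k,q_k]\mid f(s)>y\}.
\]
Then $p_k<t_k<q_k$, $f(t_k)=y$, and $t_k\in L\subset U_k$. Every right neighborhood of $t_k$ contains points where $f>y$, by the definition of $t_k$. It also contains points where $f<y$, since $t_k$ is not a point of increase. So we can choose first $q_{k+1}$ and then $p_{k+1}$ with
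\[
t_k<p_{k+1}<q_{k+1}<q_k,\qquad [t_k,q_{k+1}]\subset U_k,\qquad f(p_{k+1})<y<f(q_{k+1}).
\]

The points $t_k$ increase strictly to a limit $t$. We have $f(t)=y$, and $t\in[t_k,q_{k+1}]\subset U_k$ for every $k$. Each interval $(t_k,t)$ contains a point where $f>y$, so $t\notin L$. Thus $t\in Z$, as required.
\end{proof}

The last lemma takes us from a single projection back to the curve.

\begin{lemma}\label{generic}
Let $\ga:[0,1]\to\R^n$ be continuous, and let $B_v$ be the set of $t\in(0,1)$ at which $v\cdot\ga$ is differentiable but $\ga$ is not. Then $\LL^1(B_v)=0$ for $\LL^n$-almost every $v\in\R^n$.
\end{lemma}

\begin{proof}
For fixed $t$, the vectors $v$ such that $v\cdot\ga$ is differentiable at $t$ form a linear subspace of $\R^n$. If $\ga$ is not differentiable at $t$, this subspace is proper, and hence null. So the set $B:=\{(t,v)\mid t\in B_v\}$ has a null section at every $t$, and the lemma follows from Fubini's theorem once we know that $B$ is Borel.

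To check this, extend $\ga$ continuously to $\R$ and put $Q_h(t):=(\ga(t+h)-\ga(t))/h$. By Cauchy's criterion, $v\cdot\ga$ is differentiable at $t$ if and only if
\[
\inf_k\ \sup_{0<|h|,|h'|<1/k}|v\cdot Q_h(t)-v\cdot Q_{h'}(t)|=0.
\]
Each supremum is lower semicontinuous in $(t,v)$, so this is a Borel condition. Applying it to the coordinate vectors shows that the differentiability of $\ga$ at $t$ is a Borel condition as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any sub-arc of $C$, let $\ga$ be its parametrization from Lemma \ref{param}, and put
\[
D:=\{t\in(0,1)\mid \ga'(t)\text{ exists and is non-zero}\}.
\]
As we saw in Section \ref{prelims}, $C$ has a tangent at every point of the Borel set $\ga(D)$.

Since $B_v$ depends only on the direction of $v$, Lemma \ref{generic} shows that $\LL^1(B_v)=0$ for a dense set of unit vectors $v$. Choose one with $v\cdot(\ga(1)-\ga(0))>0$, and let $f:=v\cdot\ga$. By \eqref{proj}, $f$ satisfies $(N)$; in particular $f(B_v)$ is null. By Lemma \ref{banach}, almost every $y\in(f(0),f(1))$ is therefore taken at a point $t\in(0,1)\setminus B_v$ where $f'(t)$ exists and is non-zero. At such a point $\ga'(t)$ exists and $v\cdot\ga'(t)\ne0$, so $t\in D$. Using \eqref{proj} again,
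\begin{equation}\label{chord}
\HH^1(\ga(D))\ \ge\ \LL^1(f(D))\ \ge\ v\cdot(\ga(1)-\ga(0))\ >\ 0.
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The set $D$ in \eqref{chord} does not depend on $v$. Letting $v$ tend to the direction of $\ga(1)-\ga(0)$ gives $\HH^1(\ga(D))\ge\|\ga(1)-\ga(0)\|$. Thus every sub-arc of $C$, with its endpoints removed, contains a Borel subset of $T$ whose measure is at least the distance between these endpoints.

Summing over a partition of $C$ into sub-arcs, we see that $\HH^1(T)$ is at least the length of any inscribed polygon. Hence it is at least the length $\ell$ of $C$. Finally $\ell\ge\HH^1(C)$: this is trivial if $\ell=\infty$, and otherwise the arc length parametrization is a $1$-Lipschitz map of $[0,\ell]$ onto $C$. Since $T\subset C$, we conclude that $\HH^1(T)=\HH^1(C)$.
\end{proof}

\end{document}
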